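\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,{\rm d}}

\title{The inverse problem of dynamic density functional theory:\\
Global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a periodic system of Brownian particles with many-body
hydrodynamic interactions. We prove that a prescribed evolution of the
one-body density is produced by some external potential, on any finite
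time interval. For bounded interparticle forces we find the necessary
and sufficient condition on the density. In dimension at least two,
every smooth positive density is also attained for Lennard-Jones,
Coulomb and other inverse-power cores. Uniqueness and smoothness of the
potential are proved under additional hypotheses.
\end{abstract}

\noindent{\bf Key words.} dynamic density functional theory,
$v$-representability, power functional theory, Smoluchowski equation,
hydrodynamic interactions, singular potentials.

\smallskip
\noindent{\bf AMS subject classifications.} 82C22, 82C31, 35Q84, 35R30.

\section{Introduction}

\subsection{The density--potential map}

Density functional theory describes a many-particle system through its
one-body density $\rho$. This requires that the external potential can
be recovered from $\rho$. At equilibrium both halves of that requirement
are theorems. The potential is unique \cite{Mermin}, and it exists under
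general conditions \cite{CCL}.

Dynamic density functional theory (DDFT) makes the same assertion for
Brownian particles out of equilibrium; see \cite{MT,RL} and the review
\cite{VLW}. Given the initial $N$-body distribution, the history of
$\rho$ should determine a time-dependent potential, and through it all
correlations. Power functional theory \cite{SB} assumes similarly that
the density and the current determine an external force, which need not
be conservative.

The functionals of these theories are defined only on histories that
some external field actually produces. Deciding which histories these
are is the existence, or \emph{$v$-representability}, problem. It is the
subject of this paper.

\subsection{Review of existing results}

Chan and Finken \cite{CF} transferred the Runge--Gross uniqueness
argument \cite{RG}, which rests on a Taylor expansion in time, to
classical fluids. Klatt, L\"owen and Wittmann \cite{KLW} gave rigorous
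conditions for uniqueness in the overdamped case. These results start
from a density that is already known to come from a potential. Forces
generating a prescribed flow have been computed numerically \cite{HRS},
and the maps required by power functional theory were examined
critically in \cite{LO}.

There are related existence results in probability. When the law of the
\emph{whole} diffusion is prescribed, which corresponds to $N=1$, the
problem is solved under a finite-energy condition \cite{Carlen,CL}.
Conforti, Lacker and Pal \cite{CLP} construct a Langevin dynamics with
two fixed marginals, identity mobility and a regular interaction. There
the unknown force is a conditional expectation of the interparticle
force. We know of no global existence theorem that allows either
hydrodynamic interactions or a singular repulsive core.

Each of these features causes a difficulty. With a
configuration-dependent mobility, the unknown force solves an integral
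equation involving derivatives of the $N$-body distribution. The problem
is then nonlocal and quasilinear. With a singular core, the free energy
balance controls only the \emph{sum} of the external, interparticle and
entropic forces. It does not by itself prevent a very large external
force from pressing particles together against an equally large
repulsion.

\subsection{Toward global existence}

Our main result, Theorem \ref{T:exist}, gives existence on any finite
time interval for every uniformly elliptic mobility. For bounded
interparticle forces, a density $\rho$ and current $J$ obeying the
continuity equation are produced by a finite-energy solution if and only
if
\[
 \int_0^T\!\!\int\frac{|\nabla\rho|^2+|J|^2}{\rho}<\infty .
\]
For an inverse-power core of any order, in dimension at least two, it
suffices that $\rho>0$ and that $\nabla\log\rho$ and $J/\rho$ are
bounded. If only $\rho$ is prescribed, the force can be chosen
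conservative. No smallness, analyticity or closeness to equilibrium is
assumed.

The main new ingredient is Proposition \ref{P:core}, which rules out the
cancellation described above. Translation invariance bounds the total
external force $\sum_i f(x_i)$, and the derivative of this sum in $x_i$
is $\nabla f(x_i)$. So the external field has little stiffness on
average. It therefore cannot stabilize a compressed cluster, whose
interaction energy has a negative Hessian in the direction of
infinitesimal rotations.

The solutions we construct are weak solutions. We prove uniqueness only
for bounded interparticle forces, and only when one of the solutions is
regular. That condition is verified for all smooth data in the absence
of hydrodynamic interactions, and in dimensions one and two when the
self-mobility is constant.

Section \ref{S:model} contains the assumptions and the theorems. In
Section \ref{S:est} we derive the a priori estimates and build an
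approximation that has exactly the prescribed marginals. Section
\ref{S:proofs} proves the theorems, and Section \ref{S:concl} lists what
remains open. Three technical lemmas are proved in Appendix \ref{A}.

\section{The model and the main results}\label{S:model}

Let $\T=(\R/\mathbb Z)^d$, $N\ge2$ and $X=(x_1,\dots,x_N)\in\T^N$.
Energies are measured in units of $k_BT$. For a vector field $f$ on $\T$
we write $\hat f(X)=(f(x_1),\dots,f(x_N))$. In an external force
$f(t,x)$, the $N$-body distribution $F(t,X)$ obeys the Smoluchowski
equation
\begin{equation}\label{smol}
 \partial_tF+\nabla\cdot(FDg)=0,\qquad
 g=\hat f+B-\nabla W-\nabla\log F .
\end{equation}
The one-body density and current, normalized per particle, are
\[
 \rho=\int F\dd x_2\cdots\dd x_N,\qquad
 J=\int F\,(Dg)_1\dd x_2\cdots\dd x_N .
\]
We make the following assumptions.
\begin{itemize}
\item {\bf Assumption 1} [Mobility] $D(X)$ is a measurable symmetric
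$dN\times dN$ matrix, equivariant under relabelling of the particles,
with $\lambda I\le D\le\Lambda I$ and $\lambda>0$.
\item {\bf Assumption 2} [Bounded forces] $B(X)\in\R^{dN}$ is bounded,
measurable and equivariant under relabelling. It need not be pairwise or
conservative.
\item {\bf Assumption 3} [Repulsive core] Either $W=0$ (the \emph{soft
case}), or $d\ge2$ and $W=\sum_{i<j}w(x_i-x_j)$ (the \emph{singular
case}). In the latter case $w\in C^2(\T\setminus\{0\})$ is even, and for
some $c_0,s>0$,
\[
 \lim_{x\to0}|x|^{s+k}\,\nabla^k\big(w(x)-c_0|x|^{-s}\big)=0,
 \qquad k=0,1,2 .
\]
\end{itemize}
Assumption 1 holds for any bounded positive semidefinite hydrodynamic
tensor added to a bare diffusivity. In three dimensions, Assumption 3
covers the periodic Lennard-Jones potential and the repulsive Coulomb
and Yukawa potentials. We set
\[
 p=2\ \text{ in the soft case},\qquad
 p=\frac{s+2}{s+1}\ \text{ in the singular case}.
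\]

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a pair $(F,f)$ in which $F$ is a
weakly continuous curve of symmetric probability densities,
$\sqrt F\in L^2(0,T;H^1)$,
\[
 \int_0^T\!\!\int F\big(|g|^2+|\hat f|^p+|\nabla W|^p\big)<\infty ,
\]
and \eqref{smol} holds in distributions. The force $f$ is
\emph{conservative} if it lies in the closure of the smooth spatial
gradients in $L^p(\rho\dd x\dd t)$. A \emph{history} is a weakly
continuous curve $\rho$ of probability densities on $\T$, together with
$J\in L^1$ such that $\partial_t\rho+\nabla\cdot J=0$.
\end{definition}

When $\rho$ is bounded above and below, $f$ is conservative exactly when
$f=-\nabla v$ for some $v\in L^p(0,T;W^{1,p}(\T))$.

\begin{theorem}[Existence]\label{T:exist}
Let $T<\infty$, and let $F_0$ be a symmetric probability density with
$\int F_0(|\log F_0|+|W|)<\infty$. Let $(\rho,J)$ be a history such that
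$\rho(0)$ is the marginal of $F_0$. In the soft case assume
\begin{equation}\label{Hsoft}
 \int_0^T\!\!\int\frac{|\nabla\rho|^2+|J|^2}{\rho}<\infty .
\end{equation}
In the singular case assume that, for some $L<\infty$,
\begin{equation}\label{Hsing}
 \rho>0,\qquad|\nabla\rho|+|J|\le L\rho .
\end{equation}
Then:
\begin{itemize}
\item[(a)] there is a weak solution starting from $F_0$ with density
$\rho$ and a conservative force;
\item[(b)] there is a weak solution starting from $F_0$ with density
$\rho$ and current $J$.
\end{itemize}
Conversely, the density and current of every weak solution satisfy
\eqref{Hsoft}.
\end{theorem}

Every smooth positive curve of probability densities is covered by (a):
take $J=-\nabla\Delta^{-1}\partial_t\rho$.

\begin{theorem}[Uniqueness]\label{T:unique}
In the soft case, let $(G,f')$ be a weak solution with $f'$ bounded and
$\log G$ Lipschitz on $[0,T]\times\T^N$. Let $(F,f)$ be a weak solution
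with the same initial datum and the same density. Suppose that the
currents agree, or that both forces are conservative. Then $F=G$ and
$f=f'$.
\end{theorem}

\begin{theorem}[Smooth histories]\label{T:smooth}
In the soft case, let $D,B,F_0,\rho,J$ be smooth, with $F_0,\rho>0$, and
let the diagonal blocks of $D$ be $D_{ii}=I$. Suppose that $d\le2$, or
that $\sup|D_{12}|$ is below a positive threshold depending on $d,N$ and
$\rho$. Then the solutions in Theorem \ref{T:exist}(a) and (b) are
smooth, and each is unique among weak solutions of its problem.
\end{theorem}

\section{A priori estimates and approximation}\label{S:est}

We write $\E_F$ for expectation with respect to $F$,
$\langle Y,Y'\rangle_F=\E_F[Y\cdot Y']$, and $\|\cdot\|_F$ for the
associated norm. Constants $c,C>0$ may depend on $N,d,L$ and the data,
but not on approximation parameters.

\subsection{Projection onto one-body fields}

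Let $F$ be a symmetric probability density with $\sqrt F\in H^1$. Let
$\rho$ be its marginal and $\sigma=\nabla\log\rho$. Define
\[
 (PY)_i=\E_F[Y_i\,|\,x_i],\qquad
 A_F\zeta=\E_F[(D\hat\zeta)_1\,|\,x_1].
\]
The second part of the next lemma passes positivity from an $N$-body
tensor to a one-body integral operator. This device is taken from
\cite[Lemma 3.1]{GPK}, where it is applied to the friction tensor.

\begin{lemma}\label{L:proj}
{\rm(i)} $P$ is a contraction for $\|\cdot\|_F$, $P\hat f=\hat f$, and
$P\nabla\log F=\hat\sigma$.

{\rm(ii)} $A_F$ is self-adjoint on $L^2(\rho;\R^d)$, and
$\lambda\le A_F\le\Lambda$.
\end{lemma}

\begin{proof}
Part (i) follows from Jensen's inequality and
$\int\nabla_1F\dd x_2\cdots\dd x_N=\nabla\rho$. For (ii), symmetry gives
$N\int\rho\,\zeta'\cdot A_F\zeta=\langle\hat\zeta',D\hat\zeta\rangle_F$
and $N\int\rho|\zeta|^2=\|\hat\zeta\|_F^2$.
\end{proof}

\subsection{Control of the repulsive core}

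Consider the singular case. Fix a smooth even function $q$ on $\T$ that
equals $|x|^2$ near $0$ and is positive elsewhere. Fix also a smooth
$\chi$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$.
For $0<a\le1$ put
\[
 r_a=(q+a^2)^{1/2},\qquad w_a^0=c_0r_a^{-s},\qquad
 w_a^1=\chi(q/a^2)\,(w-c_0q^{-s/2}).
\]
Let $W_a^0$ and $W_a^1$ be the corresponding sums over pairs, and set
\[
 W_a=W_a^0+W_a^1,\qquad Q=\sum_{i<j}r_a(x_i-x_j)^{-s-2}.
\]
Then $W_a\in C^2(\T^N)$ is translation invariant. As $a\to0$,
$\nabla W_a\to\nabla W$ away from collisions.

On the support of $w_a^1$, $r_a$ is comparable to $\sqrt q$. Assumption
3 and the Leibniz rule therefore give, for every $\delta>0$ and
uniformly in $a$,
\begin{equation}\label{wbounds}
 |\nabla^kw_a^0|\le Cr_a^{-s-k}\quad(k\le3),\qquad
 |\nabla^kw_a^1|\le\delta r_a^{-s-k}+C_\delta\quad(k\le2).
\end{equation}
In particular,
\begin{equation}\label{Wbounds}
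 -C\le W_a\le C(1+|W|),\qquad|\nabla W_a|^p+|\nabla^2W_a|\le CQ .
\end{equation}
In the soft case we set $W_a=0$.

The instability of compressed clusters is expressed as follows.

\begin{lemma}\label{L:M}
In the singular case there is, for each $a$, a Lipschitz field of
symmetric $dN\times dN$ matrices $M$ such that
\[
 cI\le M\le CI,\qquad|\nabla M|\le CQ^{1/(s+2)},\qquad
 M:\nabla^2W_a\le C-cQ .
\]
\end{lemma}

\begin{proof} See Appendix \ref{A:M}. \end{proof}

\begin{proposition}\label{P:core}
In the singular case, let $F\in C^2(\T^N)$ be a positive symmetric
probability density whose marginal satisfies $|\nabla\log\rho|\le L$.
Then for \emph{every} $f\in C^1(\T;\R^d)$,
\begin{equation}\label{core}
 \E_FQ+\|\nabla\log F\|_F^2\le
 C\big(1+\|\hat f-\nabla W_a-\nabla\log F\|_F^2\big),
\end{equation}
where $C$ is independent of $a$, $F$ and $f$.
\end{proposition}

\begin{proof}
We drop the subscript $F$ and write
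\[
 Z=\nabla\log F,\quad\gamma=\hat f-\nabla W_a-Z,\quad
 S=\sum_if(x_i),\quad Y=\E Q+\|Z\|^2 .
\]
The number $Y$ is finite because $a>0$.

We first estimate the total force $S$. Since $\sum_i\nabla_iW_a=0$, we
have $S=\sum_i\gamma_i+\sum_iZ_i$. Integration by parts gives
\[
 \E\Big[S\cdot\sum_iZ_i\Big]=-N\int\rho\,\nabla\cdot f
 =\langle\hat\sigma,\hat f\rangle .
\]
Hence $\|S\|^2\le N\|\gamma\|^2+2\langle\hat\sigma,\hat f\rangle$. The
field $\sigma$ is bounded, and by \eqref{Wbounds},
\[
 \E|\hat f|\le\|\gamma\|+\|Z\|+C(\E Q)^{1/p}.
\]
Moreover $m:=\|\nabla M\|$ satisfies $m^2\le C(\E Q)^{2/(s+2)}$ by Lemma
\ref{L:M}. The powers of $Y$ that occur here are all less than one. So
for every $\delta>0$,
\begin{equation}\label{Sbound}
 \|S\|^2+m^2\le\delta Y+C_\delta(1+\|\gamma\|^2).
\end{equation}

Next take the inner product of $Z=(\hat f-\nabla W_a)-\gamma$ with $MZ$.
In the term containing $\hat f-\nabla W_a$, use $FZ=\nabla F$ and
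integrate by parts. Since $\hat f-\nabla W_a=\gamma+Z$, the result is
\begin{equation}\label{ident}
 \langle Z,MZ\rangle-\E[M:\nabla^2W_a]
 =-\langle MZ,\gamma\rangle-\langle\nabla\cdot M,\gamma+Z\rangle
 -\E[M:\nabla\hat f].
\end{equation}
The matrix $\nabla\hat f$ is block diagonal, and its $i$th block is
$\nabla f(x_i)=\nabla_iS$. A further integration by parts gives
\[
 -\E[M:\nabla\hat f]=-\sum_i\E[M_{ii}:\nabla_iS]
 =\sum_i\E\big[S\cdot(M_{ii}Z_i+\nabla_i\cdot M_{ii})\big].
\]
By Lemma \ref{L:M}, the left side of \eqref{ident} is at least $cY-C$.
Therefore
\begin{align*}
 cY&\le C+C(\|Z\|+m)(\|\gamma\|+\|S\|)+Cm\|Z\|\\
 &\le C+\tfrac c2Y+C\big(\|\gamma\|^2+\|S\|^2+m^2\big).
\end{align*}
Inserting \eqref{Sbound} with $\delta$ small proves \eqref{core}.
\end{proof}

From now on the two cases can be treated together.

\begin{corollary}\label{C:apriori}
Let $F\in C^2$ be a positive symmetric probability density with marginal
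$\rho$. Let $f,J\in C^1(\T;\R^d)$, and put
\[
 g=\hat f+B-\nabla W_a-\nabla\log F,\qquad
 R=1+\int\frac{|\nabla\rho|^2+|J|^2}{\rho}.
\]
In the singular case assume \eqref{Hsing}. Then
\begin{align}
 \|\nabla\log F\|_F^2+\E_F\big[|\hat f|^p+|\nabla W_a|^p\big]
 &\le C(\|g\|_F^2+R),\label{ap1}\\
 N\int f\cdot J&\le\tfrac\lambda4\|g\|_F^2+CR .\label{ap2}
\end{align}
\end{corollary}

\begin{proof}
In the soft case, Lemma \ref{L:proj}(i) gives
$\hat f=P(g-B)+\hat\sigma$. This bounds $\|\hat f\|_F$, and hence also
the norm of $\nabla\log F=\hat f+B-g$. Then \eqref{ap2} follows from the
Cauchy--Schwarz inequality.

In the singular case, \eqref{ap1} follows from Proposition \ref{P:core},
\eqref{Wbounds} and $p<2$. Then
\[
 N\int f\cdot J\le C\,\E_F|\hat f|\le C(1+\|g\|_F^2)^{1/p},
\]
and $p>1$ gives \eqref{ap2}.
\end{proof}

\subsection{A time step with exact marginals}

These estimates need control of the marginal, so the approximation must
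respect the constraint exactly. We use the implicit Euler method in
entropy variables, as for cross-diffusion systems \cite{Juengel}. The
change of variables is supplied by the equilibrium inverse problem. The
simple case that we need is known \cite{CCL,CarLab}.

\begin{lemma}\label{L:static}
Let $\rho$ be a smooth positive probability density, and let
$h\in C^2(\T^N)$ be symmetric. There is a unique $\phi\in C^2(\T)$ such
that $F=\exp(h+\sum_i\phi(x_i))$ has marginal $\rho$. The map
$h\mapsto F$ is continuous from $C^2$ to $C^0$.
\end{lemma}

\begin{proof} See Appendix \ref{A:static}. \end{proof}

Fix $\tau,\varepsilon>0$. Let $\cU$ be a finite-dimensional space of
smooth symmetric functions on $\T^N$, and $\cA$ a finite-dimensional
space of smooth vector fields on $\T$. Both carry the unweighted $L^2$
product $(\cdot,\cdot)$.

Let $F^-$ be a continuous positive symmetric probability density with
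marginal $\rho^-$. Let $\rho>0$ and $J$ be smooth, with
$\rho-\rho^-=-\tau\nabla\cdot J$. In the singular case assume
\eqref{Hsing}. For $(u,\alpha)\in\cU\times\cA$, apply Lemma
\ref{L:static} with $h=u-W_a$, and set
\[
 F=\exp\Big(u-W_a+\sum_i\phi(x_i)\Big),\qquad f=\alpha+\nabla\phi .
\]
Then $F$ has marginal $\rho$, and
\begin{equation}\label{gu}
 g=\hat f+B-\nabla W_a-\nabla\log F=\hat\alpha+B-\nabla u .
\end{equation}
The free energy $\cF_a(F)=\int F(\log F+W_a)$ is bounded below uniformly
in $a$.

\begin{lemma}\label{L:step}
There is $(u,\alpha)\in\cU\times\cA$ such that, for all $\psi\in\cU$ and
$\zeta\in\cA$,
\begin{subequations}
\begin{align}
 \frac1\tau\int\psi(F-F^-)-\langle\nabla\psi,Dg\rangle_F
 +\varepsilon(u,\psi)&=0,\label{step1}\\
 \langle\hat\zeta,Dg\rangle_F-N\int\zeta\cdot J
 +\varepsilon(\alpha,\zeta)&=0 .\label{step2}
\end{align}
\end{subequations}
It satisfies
\begin{equation}\label{stepE}
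 \frac{\cF_a(F)-\cF_a(F^-)}{\tau}+\frac\lambda2\|g\|_F^2
 +\varepsilon\big(\|u\|_2^2+\|\alpha\|_2^2\big)-CR\le0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:static} and \eqref{gu}, the left sides of \eqref{step1}
and \eqref{step2} define a continuous map $\Theta$ of $\cU\times\cA$
into itself. Convexity of $\cF_a$ gives
\[
 \cF_a(F)-\cF_a(F^-)\le\int(\log F+W_a)(F-F^-)
 =\int u(F-F^-)+\tau N\int\nabla\phi\cdot J .
\]
Taking $(\psi,\zeta)=(u,\alpha)$ and using \eqref{gu}, we obtain
\begin{align*}
 \big(\Theta(u,\alpha),(u,\alpha)\big)\ge{}&
 \frac{\cF_a(F)-\cF_a(F^-)}{\tau}+\langle g-B,Dg\rangle_F\\
 &-N\int f\cdot J+\varepsilon\big(\|u\|_2^2+\|\alpha\|_2^2\big).
\end{align*}
Now $\langle g-B,Dg\rangle_F\ge\frac{3\lambda}4\|g\|_F^2-C$. Together
with \eqref{ap2}, this shows that the right side is at least the left
side of \eqref{stepE}. It is therefore positive on a large sphere. By
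Brouwer's theorem $\Theta$ has a zero, and \eqref{stepE} holds there.
\end{proof}

We shall also use two facts about mollification. Let $\kappa_\eta$ be
the heat kernel at time $\eta$ on the relevant torus. Convolution is in
space only, and $0/0=0$.

\begin{lemma}\label{L:moll}
{\rm(i)} Let $\mu\ge0$ and $|m|^2/\mu$ be integrable in space and time.
Then $|\kappa_\eta*m|^2/(\kappa_\eta*\mu)\le\kappa_\eta*(|m|^2/\mu)$,
and $(\kappa_\eta*m)/\sqrt{\kappa_\eta*\mu}\to m/\sqrt\mu$ in $L^2$ as
$\eta\to0$.

{\rm(ii)} Let $\beta\in C[0,\infty)\cap C^2(0,\infty)$ be convex, with
$\theta(z)=z\beta''(z)$ bounded. Every weak solution with
$\int\beta(F(0))<\infty$ satisfies
\[
 \int\beta(F(t))-\int\beta(F(0))
 =\int_0^t\!\!\int\theta(F)\,\nabla F\cdot Dg .
\]
\end{lemma}

\begin{proof} See Appendix \ref{A:moll}. \end{proof}

\section{The inverse problem}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:exist}}

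Necessity of \eqref{Hsoft} follows from Lemma \ref{L:proj}(i), applied
to $\nabla\log F$ and to $Dg$. We prove (a) and (b) together. Note that
\eqref{Hsing} implies \eqref{Hsoft}.

\medskip\noindent\emph{The approximate solutions.}
For $n\ge2$ take $a=\varepsilon=1/n$. Let $\cU$ consist of the symmetric
trigonometric polynomials of degree at most $n$. For (a) take
$\cA=\{0\}$. For (b) let $\cA$ consist of the vector-valued
trigonometric polynomials of degree at most $n$.

Choose $\eta\le1/n$ so small that $F^0=\kappa_\eta*F_0$ satisfies
$|\int W_a(F^0-F_0)|\le1$. By Jensen's inequality and \eqref{Wbounds},
$\cF_a(F^0)\le C$. Put $\rho_\eta=\kappa_\eta*\rho$ and
$J_\eta=\kappa_\eta*J$. The marginal of $F^0$ is $\rho_\eta(0)$.

The functions $\rho_\eta>0$ and $\nabla\rho_\eta$ are continuous on
$[0,T]\times\T$. We may thus choose a step $\tau\le1/n$ dividing $T$
such that, for $t_k=k\tau$ and $t\in(t_{k-1},t_k]$,
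\begin{equation}\label{ratio}
 \Big|\frac{\rho_\eta(t)}{\rho_\eta(t_k)}-1\Big|\le\frac1n,\qquad
 \int\frac{|\nabla\rho_\eta|^2}{\rho_\eta}(t_k)
 \le1+\int\frac{|\nabla\rho_\eta|^2}{\rho_\eta}(t).
\end{equation}
Set $\rho^k=\rho_\eta(t_k)$ and
$J^k=\tau^{-1}\int_{t_{k-1}}^{t_k}J_\eta\dd t$, so that
$\rho^k-\rho^{k-1}=-\tau\nabla\cdot J^k$. By \eqref{ratio} and Lemma
\ref{L:moll}(i), the corresponding numbers $R^k$ satisfy
$\tau\sum_kR^k\le C$. In the singular case $(\rho^k,J^k)$ satisfies
\eqref{Hsing} with $3L$ in place of $L$.

Apply Lemma \ref{L:step} successively, starting from $F^0$. A subscript
$n$ will denote the resulting functions of time, taken constant on each
$(t_{k-1},t_k]$. Then $\rho_n\to\rho$ and $J_n\to J$ in $L^1$. Summing
\eqref{stepE} and using \eqref{ap1} gives
\begin{equation}\label{unif}
\begin{split}
 \sup_t\int F_n\log F_n
 &+\int_0^T\!\!\int F_n\big(|g_n|^2+|\nabla\log F_n|^2
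 +|\hat f_n|^p+|\nabla W_{1/n}|^p\big)\\
 &+\frac1n\int_0^T\big(\|u_n\|_2^2+\|\alpha_n\|_2^2\big)\le C .
\end{split}
\end{equation}

\medskip\noindent\emph{Compactness.}
Let $\psi$ be a symmetric trigonometric polynomial. For large $n$,
\eqref{step1} and \eqref{unif} give
\[
 \Big|\int\psi\,(F_n(t)-F_n(t'))\Big|\le C_\psi(|t-t'|+\tau)^{1/2}.
\]
Along a subsequence, $F_n(t)$ therefore converges weakly for every $t$
to a weakly continuous curve $F(t)$ with $F(0)=F_0$. By the entropy
bound each $F(t)$ is a density. Also
\[
 \|F_n-\kappa_\delta*F_n\|_{L^1_{t,X}}
 \le C\sqrt\delta\,\|\nabla F_n\|_{L^1_{t,X}}\le C\sqrt\delta ,
\]
and $\kappa_\delta*F_n$ converges strongly for fixed $\delta$. So
$F_n\to F$ in $L^1_{t,X}$, and we may assume convergence almost
everywhere. The marginal of $F$ is $\rho$. Moreover
$\sqrt{F_n}\to\sqrt F$ strongly in $L^2$ and weakly in $L^2(0,T;H^1)$.
In particular $\nabla F_n\rightharpoonup\nabla F$ in $L^1$.

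By H\"older's inequality and \eqref{unif}, $F_n\nabla W_{1/n}$ is
uniformly integrable. It therefore converges to $F\nabla W$ in $L^1$.
Fatou's lemma gives $\iint F|\nabla W|^p<\infty$.

We must check that the limit of $F_n\hat f_n$ still comes from a
one-body force. Pass to a subsequence along which
$\rho_n^{1/p}f_n\rightharpoonup\varphi$ in $L^p$. Put
$f=\rho^{-1/p}\varphi$ where $\rho>0$, and $f=0$ elsewhere. For a
bounded $\Xi(t,X)\in\R^d$ let
\[
 m_n=\int F_n\Xi\dd x_2\cdots\dd x_N ,
\]
and define $m$ from $F$ in the same way. Then $m_n\to m$ in $L^1$, and
$|m_n|\rho_n^{-1/p}\le C\rho_n^{1/p'}$, where $1/p+1/p'=1$. By Vitali's
theorem, $m_n\rho_n^{-1/p}\to m\rho^{-1/p}$ in $L^{p'}$. Hence
\[
 \iint F_n\,f_n(x_1)\cdot\Xi
 =\iint\rho_n^{1/p}f_n\cdot m_n\rho_n^{-1/p}
 \longrightarrow\iint F\,f(x_1)\cdot\Xi .
\]
By symmetry, $F_n\hat f_n\rightharpoonup F\hat f$ in $L^1$.

\medskip\noindent\emph{The limit equations.}
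We have shown that $F_ng_n\rightharpoonup Fg$ in $L^1$, with $g$ as in
\eqref{smol}. Since $\sqrt{F_n}\,g_n$ is bounded in $L^2$, we have
$\iint F|g|^2<\infty$. The $\varepsilon$-terms in \eqref{step1} and
\eqref{step2} are $O(n^{-1/2})$ in $L^2(0,T)$.

Summing \eqref{step1} in time and letting $n\to\infty$ yields
\[
 \int\psi\,(F(t)-F_0)=\int_0^t\langle\nabla\psi,Dg\rangle_F
\]
for symmetric trigonometric polynomials $\psi$. By equivariance and
density this holds for all smooth $\psi$. Thus $(F,f)$ is a weak
solution. In case (b), the limit of \eqref{step2} shows that its current
is $J$.

In case (a) each $f_n$ is a gradient, and it remains to show that $f$ is
conservative. Under \eqref{Hsing} the densities $\rho_n$ are uniformly
bounded above and below. Then $f_n\rightharpoonup f$ in $L^p$, which
suffices. In the soft case, let $\xi$ be orthogonal in
$L^2(\rho\dd x\dd t)$ to all smooth gradients. Then $\rho\xi$ is
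divergence free, so
\[
 0=\iint f_n\cdot\kappa_\eta*(\rho\xi)
 =\iint\sqrt{\rho_n}\,f_n\cdot
 \frac{\kappa_\eta*(\rho\xi)}{\sqrt{\rho_n}} .
\]
By \eqref{ratio} and Lemma \ref{L:moll}(i), the last factor tends to
$\sqrt\rho\,\xi$ in $L^2$. Hence $\iint\rho f\cdot\xi=0$, and $f$ is
conservative.\qed

\subsection{Proof of Theorem \ref{T:unique}}

Let $g'$ and $J'$ belong to $(G,f')$, and let $g$ and $J$ belong to
$(F,f)$. Put
\[
 \ell=\log(F/G),\quad H(t)=\int F\ell,\quad h=f-f',\quad
 e=g-g'=\hat h-\nabla\ell .
\]
The fields $Dg'$ and $\nabla\log G$ are bounded.

Apply Lemma \ref{L:moll}(ii) with $\beta(z)=z\log z$. Then test the
equation for $F$ with $\log G$. Finally, at almost every time, test the
equation for $G$ with $F/G\in W^{1,1}$. These steps give
\begin{equation}\label{relent}
 H(t)=\int_0^t\langle\nabla\ell,De\rangle_F
 =-\int_0^t\langle e,De\rangle_F+\int_0^t\langle\hat h,De\rangle_F .
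\end{equation}

For a bounded vector-valued function $Y$, let
$\Delta_Y=\E_G[Y|x_1]-\E_F[Y|x_1]$. The marginals of $F$ and $G$ agree,
so Pinsker's inequality for the conditional laws yields
\begin{equation}\label{pinsker}
 \int\rho\,|\Delta_Y|^2\le2\|Y\|_\infty^2H .
\end{equation}
By Lemma \ref{L:proj}(i) for $F$ and for $G$, we have
$\E_F[\nabla_1\ell|x_1]=\Delta_{\nabla_1\log G}$. Since
$\hat h=Pe+P\nabla\ell$, it follows that
\[
 \|\hat h\|_F\le\|e\|_F+C\sqrt H .
\]

Under either hypothesis of the theorem, $\int_0^t\!\int h\cdot(J-J')=0$.
In the conservative case this holds because $J-J'$ is divergence free
and $(J-J')/\rho\in L^2(\rho\dd x\dd t)$. Thus
$\int_0^t\langle\hat h,Dg\rangle_F=\int_0^t\langle\hat h,Dg'\rangle_G$,
and by \eqref{pinsker},
\[
 \int_0^t\langle\hat h,De\rangle_F
 =N\int_0^t\!\!\int\rho\,h\cdot\Delta_{(Dg')_1}
 \le C\int_0^t\big(\|e\|_F+\sqrt H\big)\sqrt H .
\]
Inserting this in \eqref{relent} gives
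\[
 H(t)+\frac\lambda2\int_0^t\|e\|_F^2\le C\int_0^tH .
\]
By Gr\"onwall's inequality $H=0$ and $e=0$. Hence $F=G$ and $h=0$.\qed

\subsection{Proof of Theorem \ref{T:smooth}}

Let $(F,f)$ be a weak solution of problem (a) or (b). By Theorem
\ref{T:unique}, it suffices to show that it is smooth and that $F>0$.

\medskip\noindent\emph{An integral equation for the force.}
Since $D_{ii}=I$, we have $A_F=I+K$, where
\[
 K\zeta=(N-1)\,\E_F[D_{12}\zeta(x_2)\,|\,x_1].
\]
On every $L^r(\rho)$ the norm of $K$ is at most $(N-1)\sup|D_{12}|$.
Integrating by parts in $x_2,\dots,x_N$ shows that the current of $F$ is
\[
 \rho A_Ff-\nabla\rho+\rho b,\qquad
 b=\E_F\Big[(DB)_1+\sum_{j>1}\nabla_j\cdot D_{1j}\,\Big|\,x_1\Big],
\]
and $b$ is bounded.

In case (a), let $\Pi$ be the orthogonal projection onto gradients in
$L^2(\rho(t))$. In case (b), let $\Pi=I$. By elliptic regularity, $\Pi$
is bounded on $L^r$ for $1<r<\infty$ and on H\"older spaces, uniformly
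in $t$. For almost every $t$,
\begin{equation}\label{fred}
 f=\Pi f,\qquad\Pi A_Ff=\Pi y,\qquad
 y=\frac{J+\nabla\rho}{\rho}-b .
\end{equation}

We claim that $f\in L^\infty(0,T;L^{r_0})$ for some $r_0>\max(2,d)$. If
$\sup|D_{12}|$ is small, this follows by iterating $f=\Pi(y-Kf)$ in
$L^2$ and $L^{d+2}$. If $d\le2$ we use Meyers' interpolation argument
\cite{Meyers}. Write
\[
 f=\mathcal Tf+\Lambda^{-1}\Pi y,\qquad
 \mathcal T=\Pi(I-\Lambda^{-1}A_F).
\]
By Lemma \ref{L:proj}(ii), $\mathcal T$ has norm at most
$1-\lambda/\Lambda$ on $L^2(\rho)$. It is also uniformly bounded on
$L^4(\rho)$. By the Riesz--Thorin theorem it is a strict contraction on
$L^{r_0}(\rho)$ for some $r_0>2$, uniformly in $t$. The claim follows.

\medskip\noindent\emph{Integrability of $F$.}
By the claim and Sobolev's inequality in each $x_i$, for every
$\delta>0$,
\begin{equation}\label{form}
 \int|\hat f|^2\psi^2\le\delta\int|\nabla\psi|^2+C_\delta\int\psi^2 .
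\end{equation}
Fix $r\ge2$ and $k\ge1$. Apply Lemma \ref{L:moll}(ii) with
$\theta(z)=\min(z,k)^{r-1}$ and $\beta(0)=\beta'(0)=0$. The function
$\psi=\sqrt{F\theta(F)}$ satisfies
\[
 \psi^2\le C_r\beta(F),\qquad
 |\nabla\psi|^2\le\tfrac{r^2}4\,\psi^2|\nabla\log F|^2 .
\]
Using \eqref{form}, we find, uniformly in $k$,
\[
 \frac{\rm d}{{\rm d}t}\int\beta(F)
 +\frac\lambda4\int\psi^2|\nabla\log F|^2\le C_r\int\beta(F).
\]
Letting $k\to\infty$ gives $F\in L^2(0,T;H^1)$ and
$F\in L^\infty(0,T;L^r)$ for all finite $r$. Now
$|Kf(x)|\le C\|F(x,\cdot)\|_{L^2}\|f\|_{L^2}$. So $f=\Pi(y-Kf)$ also
lies in $L^\infty(0,T;L^r)$ for all finite $r$.

\medskip\noindent\emph{Higher regularity.}
Equation \eqref{smol} is now a linear parabolic equation whose drift
lies in every such space. Hence $F$ is H\"older continuous and strictly
positive on $[0,T]\times\T^N$ \cite{AS}.

If $F\in L^\infty(0,T;C^\nu)$ for a non-integer $\nu>0$, then so are
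$b$, $Kf$ and $f=\Pi(y-Kf)$. Duhamel's formula for
$\nabla\cdot D\nabla$ then gives $F\in L^\infty(0,T;C^{\nu'})$ for every
$\nu'<\nu+1$. Thus all spatial derivatives of $F$ and $f$ are bounded.

Finally, \eqref{fred} is uniformly coercive by Lemma \ref{L:proj}(ii),
so $f$ is as regular in time as $F$. Equation \eqref{smol} gives $F$ one
more time derivative. Smoothness follows by induction.\qed

\section{Conclusions and open problems}\label{S:concl}

Theorem \ref{T:exist} settles $v$-representability in the finite-energy
class for bounded interparticle forces. For inverse-power cores in
dimension at least two, it shows that neither the repulsion nor the
hydrodynamic coupling excludes any smooth positive history.

In the setting of Theorem \ref{T:smooth}, the force and the $N$-body
distribution at time $t$ are determined by $F_0$ and the history up to
time $t$. They are the exact functionals that the closures of
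\cite{MT,RL,SB} approximate.

Several questions remain. We have not proved uniqueness or further
regularity in the singular case. For bounded forces and a general
mobility, we do not know whether a smooth history can require a
nonsmooth potential. Hard spheres are not covered, and for them some
restriction on $\rho$ is necessary already at equilibrium. Our constants
depend on $N$, so the thermodynamic limit needs further work. The same
is true of inertial dynamics.

\appendix
\section{Proofs of three lemmas of Section \ref{S:est}}\label{A}

\subsection{Proof of Lemma \ref{L:M}}\label{A:M}

We first show that there are $c_1,Q_0>0$, independent of $a$, such that
\begin{equation}\label{neg}
 \lambda_{\min}(\nabla^2W_a^0)\le-c_1Q\qquad\text{whenever }Q\ge Q_0 .
\end{equation}
Otherwise there is a sequence of pairs $(a,X)$ with $Q\to\infty$ and
$\liminf\lambda_{\min}/Q\ge0$. After relabelling, the smallest of the
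numbers $r_a(x_i-x_j)$ is $r_*=r_a(x_1-x_2)$. Then $r_*\to0$, and $Q$ is
comparable to $r_*^{-s-2}$.

Pass to a subsequence along which $a/r_*\to a_*$ and each
$(x_i-x_1)/r_*$ either converges to a point $y_i$ or tends to infinity.
The set $\mathcal C$ of indices of the first kind contains $1$ and $2$.
Restrict $r_*^{s+2}\nabla^2W_a^0$ to vectors supported on $\mathcal C$.
By \eqref{wbounds}, pairs with one index outside $\mathcal C$ contribute
nothing in the limit. The limiting quadratic form is
\[
 c_0s\sum_{\substack{i<j\\ i,j\in\mathcal C}}r_{ij}^{-s-2}
 \Big[(s+2)\frac{\big((y_i-y_j)\cdot(\zeta_i-\zeta_j)\big)^2}{r_{ij}^2}
 -|\zeta_i-\zeta_j|^2\Big],
\]
where $r_{ij}^2=|y_i-y_j|^2+a_*^2\ge1$. By assumption this form is
nonnegative.

Take $\zeta_i=\Omega y_i$ with $\Omega$ antisymmetric. The first term in
each bracket vanishes, so $\Omega(y_i-y_j)=0$ for every such $\Omega$.
Since $d\ge2$, all the $y_i$ coincide. But then the form is negative
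whenever $\zeta_1\ne\zeta_2$. This contradiction proves \eqref{neg}.

Let $M_0\ge0$ be the negative part of the symmetric matrix
$Q^{-1}\nabla^2W_a^0$. Taking the negative part is $1$-Lipschitz in the
Hilbert--Schmidt norm. Moreover,
\[
 |\nabla^2W_a^0|\le CQ,\qquad
 |\nabla^3W_a^0|+|\nabla Q|\le CQ^{1+1/(s+2)} .
\]
Hence $|M_0|\le C$ and $|\nabla M_0|\le CQ^{1/(s+2)}$. By \eqref{neg},
\[
 M_0:\nabla^2W_a^0=-Q|M_0|^2\le c_1^2(Q_0-Q).
\]
By \eqref{wbounds}, $|M_0:\nabla^2W_a^1|\le\frac12c_1^2Q+C$. In view of
\eqref{Wbounds}, $M=M_0+cI$ has the required properties for small
$c>0$.\qed

\subsection{Proof of Lemma \ref{L:static}}\label{A:static}

For $v\in C(\T)$, let $\mathcal Sv$ be the function
\[
 x_1\longmapsto\log\int{\rm e}^{h(X)}
 \prod_{j\ge2}{\rm e}^{-v(x_j)}\rho(x_j)\dd x_j
\]
minus its mean. The map $\mathcal S$ is continuous. Its values lie in
the compact convex set of mean-zero functions with Lipschitz constant at
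most $\|\nabla_1h\|_\infty$. Schauder's theorem gives a fixed point $v$,
and $v\in C^2$.

The marginal of ${\rm e}^h\prod_i{\rm e}^{-v(x_i)}\rho(x_i)$ is then a
constant multiple of $\rho$. So $\phi=\log\rho-v+{\rm const}$ is a
solution. If $F$ and $F'$ are two solutions, then $\log(F/F')$ is a sum
of one-body functions. Therefore $\int(F-F')\log(F/F')=0$, and $F=F'$.
Continuity in $h$ follows from uniqueness and the compactness above.\qed

\subsection{Proof of Lemma \ref{L:moll}}\label{A:moll}

The inequality in (i) is the Cauchy--Schwarz inequality. Its right side
converges in $L^1$ to $|m|^2/\mu$, which vanishes where $\mu=0$. Along
subsequences, the quotients in (i) therefore converge almost everywhere,
and their squares are uniformly integrable. Vitali's theorem gives
convergence in $L^2$.

For (ii), let $F_\eta=\kappa_\eta*F$. The mollified equation gives
\[
 \frac{\rm d}{{\rm d}t}\int\beta(F_\eta)
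 =\int\theta(F_\eta)\,\frac{\kappa_\eta*\nabla F}{\sqrt{F_\eta}}\cdot
 \frac{\kappa_\eta*(FDg)}{\sqrt{F_\eta}} .
\]
Integrate in time. The right side converges by (i) and the boundedness
of $\theta$. At each time $\int\beta(F_\eta)\to\int\beta(F)$, by
Jensen's inequality and Fatou's lemma.\qed

\end{document}
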